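\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{TheoIntro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}

\newcommand{\br}{\mathrm{br}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\msR}{\mathscr{R}}
\newcommand{\mfa}{\mathfrak{a}}
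\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}

\title{Prime and primitive ideals of reflection equation algebras and quantum symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<q<1$ we classify the primitive ideals of the reflection equation algebra of every simply connected complex semisimple group, and those of the coordinate algebras of quantum symmetric spaces. We prove the Dixmier--Moeglin equivalence for both families. These results come from one theorem on noetherian $U_q(\mfg)$-algebras with a quantum moment map: a torus-stable prime ideal is determined by a Weyl group element, its shape, together with the largest $U_q(\mfg)$-stable ideal that it contains. We find all pairs that occur, and all inclusions between the corresponding ideals.
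\end{abstract}

\section*{Introduction and statement of the main results}

Fix $0<q<1$ and a simply connected complex semisimple group $G$, with Lie algebra $\mfg$, maximal torus $T$ and Weyl group $W$. Let $U=U_q(\mfg)$ be the quantized enveloping algebra and $\msR$ its universal $R$-matrix. Each finite dimensional $U$-module $V$ gives a matrix
\begin{equation}\label{EqDefZ}
Z=Z_V=(\pi_V\otimes\id)(\msR_{21}\msR)\in\End(V)\otimes U.
\end{equation}
If $\hat R$ is the braiding of $V\otimes V$, this matrix solves the \emph{reflection equation}
\[
\hat R_{12}Z_{23}\hat R_{12}Z_{23}=Z_{23}\hat R_{12}Z_{23}\hat R_{12}.
\]

\begin{Def*}
The \emph{reflection equation algebra} of $G$ is the subalgebra $A=\mcO_q^{\br}(G)$ of $U$ spanned by the entries of all the matrices $Z_V$.
\end{Def*}

The equation goes back to Cherednik \cite{Ch84}. The algebra $A$ is Majid's braided version of the quantized function algebra $\mcO_q(G)$ \cite{Maj95}, and it is also the locally finite part of $U$ for the adjoint action \cite{JL94}. It is a basic ingredient in the theory of quantum symmetric pairs \cite{KS09} and of quantum character varieties \cite{BBJ18}. For $G=SL(N,\C)$ it is obtained from the matrix reflection equation algebra $\mcO_q^{\br}(M_N(\C))$ by giving the quantum determinant a non-zero value.

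The primitive ideals of $U$ were determined by Joseph and Letzter \cite{JL95}, and those of $\mcO_q(G)$ by Hodges and Levasseur \cite{HL94} and by Joseph \cite{Jos94,Jos95}. The algebra $A$ is a subalgebra of the first and a twist of the second, but neither classification carries over to it. To our knowledge its primitive spectrum was known only for $2\times2$ matrices \cite{Ebr19}, while its characters in type $A$ are given in \cite{Mud02}.

More is known in the presence of positivity. De Commer and Moore \cite{DCMo24a,DCMo24b} attached a \emph{shape} to each irreducible bounded $*$-representation of $\mcO_q^{\br}(M_N(\C))$, by recording which quantum minors are the first not to vanish. Moore \cite{Mo25} then showed that such a representation is classified by its shape and its central character. We solve the corresponding problem for the annihilators of \emph{all} simple modules, in every Lie type. Shapes are now arbitrary Weyl group elements, and the central character has to be replaced by a finer invariant.

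\begin{Def*}
Let $B$ be a $U$-module algebra. An ideal of $B$ is \emph{invariant} if it is stable under $U$, and \emph{graded} if it is a sum of weight spaces. The \emph{core} of an ideal is the largest invariant ideal contained in it. For an invariant ideal $J$, let $X(J)$ be the set of nodes $r$ of the Dynkin diagram such that $(\nu,\alpha_r^\vee)$ stays bounded as $\nu$ runs over the highest weights of the $U$-module $B/J$.
\end{Def*}

Shapes are defined in Section \ref{SecShape}. The shape of a prime ideal is that of the largest graded ideal inside it. We write $w_X$ for the longest element of the parabolic subgroup of $W$ given by a set of nodes $X$, and $\leq$ for the Bruhat order. An algebra satisfies the \emph{Dixmier--Moeglin equivalence} if its primitive ideals, its rational prime ideals and its locally closed prime ideals coincide.

\begin{TheoIntro}\label{TheoREA}
The algebra $A=\mcO_q^{\br}(G)$ satisfies the Dixmier--Moeglin equivalence. Taking core and shape maps the primitive ideals of $A$ onto the set of pairs
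\[
(J,w),\qquad w\leq w_{X(J)}w_0,
\]
where $J$ is the annihilator in $A$ of a simple highest weight $U$-module. The fibre over $(J,w)$ is a single $T$-orbit, of dimension $\dim\Ker(1+w)$.
\end{TheoIntro}

The same method applies to the quantum symmetric spaces of Letzter \cite{Let99}, recalled in Section \ref{SecSym}.

\begin{TheoIntro}\label{TheoSym}
Let $\mcO_q(K\backslash G)$ be the quantum symmetric space of a Satake diagram with black nodes $X$ and involution $\tau'$, and put $\tau=-w_0\tau'$. Its graded prime ideals are completely prime, and under inclusion they form the Bruhat interval $\{w\leq w_Xw_0\}$. The algebra satisfies the Dixmier--Moeglin equivalence. Its primitive ideals of shape $w$ form a single $T$-orbit, of dimension $\dim\Ker(1+w\tau)$.
\end{TheoIntro}

For the diagonal symmetric pair this is the parametrisation by $W\times W$ familiar from $\mcO_q(G)$. Both theorems rest on a result about \emph{Hamiltonian algebras}, that is, noetherian $U$-module algebras with a possibly twisted quantum moment map (Definition \ref{DefHam}).

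\begin{TheoIntro}\label{TheoMain}
Let $B$ be a Hamiltonian algebra. Taking core and shape is a bijection from the graded prime ideals of $B$ onto the pairs $(J,w)$, where $J$ is an invariant prime ideal and $w\leq w_{X(J)}w_0$. If $J_w$ is the ideal attached to $(J,w)$, then
\[
J_v\subseteq J'_u\qquad\textrm{if and only if}\qquad J\subseteq J'\ \textrm{ and }\ v\leq u.
\]
Moreover, $J_w$ is completely prime if and only if $J$ is.
\end{TheoIntro}

These statements quantize known facts of Poisson geometry. The $T$-orbits of symplectic leaves of the Semenov-Tian-Shansky bracket on $G$ are the intersections of conjugacy classes with Bruhat cells \cite{EL07,LY08}. The cells meeting a given class form a Bruhat interval, whose top element has the form $w_Xw_0$ \cite{CLT10}.

Several tools come from earlier work on $\mcO_q(G)$ and on quantum flag varieties. The normal element argument in Proposition \ref{PropShape} and the dimension count in Lemma \ref{LemOre} are adapted from Joseph \cite{Jos95}. The automorphism $\vartheta$ of Section \ref{SecLoc} was used for quantum flag varieties by Gorelik \cite{Gor00}. Section \ref{SecSimple} is close in spirit to Cauchon's deletion of derivations \cite{Cau03}. The passage from graded primes to primitive ideals is the theory of Goodearl and Letzter \cite{GL00}. The new point is that these tools work for the ideals of an arbitrary Hamiltonian algebra, where they compare each shape with the invariant ideals.

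After a rescaling of $Z$, Theorem \ref{TheoREA} covers every primitive ideal of $\mcO_q^{\br}(M_N(\C))$ that does not contain the quantum determinant. We do not treat those that contain it. We also do not give a closed formula for $X(J)$ in terms of a highest weight, although Theorem \ref{TheoTop} reduces its computation to a nilpotency test.

The paper is arranged as follows. Section \ref{SecMoment} introduces Hamiltonian algebras, and Section \ref{SecShape} defines shapes. In Section \ref{SecLoc} we invert the element that detects a shape, and study conjugation by it. Section \ref{SecSimple} shows that an ideal is determined by its shape and core. The graded primes and their inclusions are described in Section \ref{SecGraded}, and the shapes that occur in Section \ref{SecTop}. Section \ref{SecPrim} contains the proofs of Theorems \ref{TheoREA} and \ref{TheoSym}.

The following notation is used throughout. We write $P$ and $Q$ for the weight and root lattices, $P^+$ for the dominant weights, $Q^+$ for the monoid spanned by the simple roots $\alpha_r$, and $\rho$ for the sum of the fundamental weights. Short roots have square length $2$, and $\mu\preceq\nu$ means $\nu-\mu\in Q^+$. The algebra $U$ has generators $E_r,F_r$ and $K_\omega$ for $\omega\in P$. With $K_r=K_{\alpha_r}$, its coproduct is given, as in \cite{DCMa20}, by
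\[
\Delta(E_r)=E_r\otimes1+K_r\otimes E_r,\qquad \Delta(F_r)=F_r\otimes K_r^{-1}+1\otimes F_r.
\]
The $E_r$ generate $U^+$ and the $F_r$ generate $U^-$. Finite dimensional modules are of type $1$, and $V_\varpi$ is the simple one with highest weight vector $\xi_\varpi$ of weight $\varpi$. On vectors of weights $\mu$ and $\mu'$,
\[
\msR(v\otimes v')=q^{-(\mu,\mu')}\sum_{\delta\in Q^+}\sum_i e_{\delta,i}v\otimes f_{\delta,i}v',
\]
where $e_{\delta,i}\in U^+$ has weight $\delta$ and $f_{\delta,i}\in U^-$ has weight $-\delta$. The term for $\delta=0$ is $1\otimes1$, and the term for $\delta=\alpha_r$ is a non-zero multiple of $E_r\otimes F_r$. We write $a\doteq b$ if $a$ is a non-zero multiple of $b$.

Finally, we use some standard ring theory, see \cite[Chapter 10]{GW04} and \cite[Chapter II.2]{BG02}. Primeness of a graded ideal can be tested on graded ideals. If the powers of $c$ form an Ore set in a noetherian ring $B$, then $c$ is nilpotent or regular modulo any prime ideal, and $\mfa B[c^{-1}]=B[c^{-1}]\mfa$ for any ideal $\mfa$. If $c$ is regular modulo $\mfa$, then $\mfa$ is the preimage of $\mfa B[c^{-1}]$, and one of these ideals is prime, or completely prime, exactly when the other is.

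\section{Moment matrices and their first column}\label{SecMoment}

Let $\tau$ be a diagram automorphism with $\tau^2=\id$, viewed as an automorphism of $U$. Put $\msR^\tau=(\tau\otimes\id)\msR$.

\begin{Def}\label{DefHam}
Let $B$ be a noetherian $U$-module algebra which is a sum of finite dimensional modules. We call $B$ \emph{Hamiltonian} if it is equipped with invertible matrices $Z_V\in\End(V)\otimes B$, natural in the finite dimensional module $V$, such that for all $u\in U$ and $b\in B$
\begin{align}
(\id\otimes u\rhd)Z_V&=(S(u_{(1)})\otimes1)\,Z_V\,(\tau(u_{(2)})\otimes1),\tag{M1}\\
Z_{V\otimes V'}&=\msR_{12}^{-1}\,Z_{V,13}\,\msR^\tau_{12}\,Z_{V',23},\tag{M2}\\
Z_V(1\otimes b)&=\big(\msR^{(2)}\otimes(\msR^{(1)}\widetilde\msR^{(2)}\rhd b)\big)\,Z_V\,\big(\tau(\widetilde\msR^{(1)})\otimes1\big).\tag{M3}
\end{align}
Here $\msR^{(1)}\otimes\msR^{(2)}$ and $\widetilde\msR^{(1)}\otimes\widetilde\msR^{(2)}$ are two copies of $\msR$, with summation understood.
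\end{Def}

The quotient of a Hamiltonian algebra by an invariant ideal is again Hamiltonian.

\begin{Exa}\label{ExaREA}\normalfont
Take $B=A$, $\tau=\id$ and $u\rhd a=u_{(1)}aS(u_{(2)})$. The algebra $A$ is noetherian, and it is the full locally finite part of $U$ \cite{Jos95,VY20}. Hence it also contains the entries of $Z_V^{-1}$. Axiom (M1) holds because $\msR_{21}\msR$ commutes with $\Delta(U)$, and (M2) is the usual formula for $(\Delta\otimes\id)(\msR_{21}\msR)$. Axiom (M3) follows from
\[
ab=(a_{(1)}\rhd b)a_{(2)},\qquad(\id\otimes\Delta)Z=\msR_{21}Z_{13}\msR_{12}.
\]
In the same way, a noetherian locally finite module algebra $B$ is Hamiltonian if it has an equivariant \emph{quantum moment map} \cite{VV10}. This is a homomorphism $\Phi:A\to B$ with $\Phi(a)b=(a_{(1)}\rhd b)\Phi(a_{(2)})$.
\end{Exa}

From now on $B$ is a Hamiltonian algebra. We will mostly use one column of $Z$. The dual $V_\varpi^*$ is a right $U$-module, and we say that $\phi\in V_\varpi^*$ has \emph{index} $\mu$ if it is supported on the weight space $V_\varpi[\mu]$. Then $\phi E_r$ has index $\mu-\alpha_r$ and $\phi F_r$ has index $\mu+\alpha_r$. We put
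\[
c(\phi)=(\phi\otimes\id)\big(Z_{V_\varpi}(\xi_\varpi\otimes1)\big)\in B.
\]
For $\psi\in V_{\varpi'}^*$, let $\psi\phi$ be the restriction of $\psi\otimes\phi$ to $V_{\varpi+\varpi'}\subseteq V_{\varpi'}\otimes V_\varpi$. With this product $\bigoplus_\varpi V_\varpi^*$ is a subalgebra of $\mcO_q(G)$, so it has no zero divisors.

\begin{Lem}\label{LemColumn}
Let $\phi\in V_\varpi^*$ have index $\mu$, let $\psi\in V_{\varpi'}^*$ have some index, and let $b\in B$ have weight $\beta$. Then $c(\phi)$ has weight $\tau\varpi-\mu$, and
\begin{align}
E_r\rhd c(\phi)&\doteq c(\phi E_r),\label{EqE}\\
c(\phi)c(\psi)&\doteq c(\psi\phi),\label{EqProd}\\
c(\phi)b&=\sum_{\delta\in Q^+}q^{-(\beta,\tau\varpi+\mu+\delta)}\sum_i(e_{\delta,i}\rhd b)\,c(\phi f_{\delta,i}).\label{EqComm}
\end{align}
For each $\varpi$, the space $c(V_\varpi^*)$ generates $B$ as a left ideal.
\end{Lem}

\begin{proof}
The weight and \eqref{EqE} are read off from (M1), since the $E_r$ kill $\xi_\varpi$.

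For \eqref{EqProd}, multiply (M2) on the left by $\msR_{12}$, evaluate on $\xi_\varpi\otimes\xi_{\varpi'}$ and apply $\phi\otimes\psi$. On the right hand side the first leg of $\msR^\tau$ meets a highest weight vector, so we get $c(\phi)c(\psi)$ times a power of $q$. On the left hand side, naturality of $Z$ with respect to the braiding gives $c(\psi\phi)$ times a power of $q$.

Equation \eqref{EqComm} is (M3) evaluated on $\xi_\varpi$ and $\phi$. The last claim follows from $Z^{-1}Z=1$.
\end{proof}

\section{The shape of a prime ideal}\label{SecShape}

For $w\in W$ and $\varpi\in P^+$, fix a non-zero $\phi_{w,\varpi}\in V_\varpi^*$ of index $w\varpi$. It is unique up to a scalar. We put
\[
c_{w,\varpi}=c(\phi_{w,\varpi}),\qquad\phi_w=\phi_{w,\rho},\qquad c_w=c_{w,\rho}.
\]
By \eqref{EqProd} we have $c_{w,\varpi}c_{w,\varpi'}\doteq c_{w,\varpi+\varpi'}$. For $SL(N,\C)$ and the $k$th fundamental weight, $c_{w,\varpi}$ is a multiple of the quantum minor of $Z$ with rows $w\{1,\dots,k\}$ and columns $\{1,\dots,k\}$.

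Let $\mfi_w$ be the left ideal generated by all $c(\phi)$, where $\varpi\in P^+$ and $\phi\in V_\varpi^*$ has index $\mu\not\preceq w\varpi$. Note that $\mfi_e=0$. By \eqref{EqComm}, $\mfi_w$ is a two-sided graded ideal, and for $b$ of weight $\beta$
\begin{equation}\label{EqNormal}
c_{w,\varpi}\,b\equiv q^{-(\beta,\tau\varpi+w\varpi)}\,b\,c_{w,\varpi}\pmod{\mfi_w}.
\end{equation}

\begin{Def}
A graded ideal $\mfa$ of $B$ has \emph{shape} $w$ if $\mfi_w\subseteq\mfa$ and $c_w$ is regular modulo $\mfa$.
\end{Def}

\begin{Prop}\label{PropShape}
Every graded prime ideal $\mfp$ has a unique shape.
\end{Prop}

\begin{proof}
By Lemma \ref{LemColumn}, for each $\varpi$ there is some $\phi\in V_\varpi^*$ with $c(\phi)\notin\mfp$. Choose one whose index $\mu$ is maximal for $\preceq$. Then \eqref{EqComm} reduces to
\[
c(\phi)b\equiv q^{-(\beta,\tau\varpi+\mu)}b\,c(\phi)\pmod{\mfp}.
\]
So $c(\phi)$ is a non-zero normal element of the prime ring $B/\mfp$, and is therefore regular.

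Let $(\varpi',\phi',\mu')$ be a second such choice. We can commute $c(\phi)$ past $c(\phi')$ using the relation for either element. Since the product is non-zero modulo $\mfp$, we get
\[
0=(\tau\varpi'-\mu',\tau\varpi+\mu)+(\tau\varpi-\mu,\tau\varpi'+\mu')=2(\varpi,\varpi')-2(\mu,\mu').
\]
Taking both choices equal, with $\varpi'=\rho$, gives $|\mu'|=|\rho|$. Hence $\mu'=w\rho$ for some $w\in W$. For arbitrary $\varpi$ we then have $(w^{-1}\mu,\rho)=(\varpi,\rho)$ and $w^{-1}\mu\preceq\varpi$, so $\mu=w\varpi$.

Thus $w\varpi$ is the only maximal index, and $\mfp$ has shape $w$. If it also has shape $v$, then $v\rho\preceq w\rho\preceq v\rho$, so $v=w$.
\end{proof}

Modulo $\mfi_w$, some of the generators of $U$ act by twisted commutators.

\begin{Lem}\label{LemInner}
Suppose that $s_rw>w$, and put $z=c(\phi_wE_r)$. For homogeneous $b\in B$ we have
\begin{equation}\label{EqInner}
(E_r\rhd b)c_w\in\C zb+\C bz+\mfi_w.
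\end{equation}
Every ideal of shape $w$ is stable under $E_r$. Every ideal of shape $e$ is invariant.
\end{Lem}

\begin{proof}
Apply \eqref{EqComm} to $\phi_wE_r$, which has index $w\rho-\alpha_r$. Modulo $\mfi_w$ only the terms $\delta=0$ and $\delta=\alpha_r$ survive. Since $\phi_wF_r=0$ and $(w\rho,\alpha_r^\vee)>0$, we have $\phi_wE_rF_r\doteq\phi_w$. So the second term is a non-zero multiple of $(E_r\rhd b)c_w$. This gives \eqref{EqInner}, and stability follows from the regularity of $c_w$.

For $w=e$ this applies to every $r$. Let $z'$ be the entry of $Z_{V_\rho}$ given by $\phi_e$ and the vector $F_{\tau(r)}\xi_\rho$. As $\phi_ef_{\delta,i}=0$ for $\delta\neq0$, the corresponding entry of (M3) gives
\[
z'b\in\C^\times bz'+\C^\times(F_r\rhd b)c_e.
\]
Hence an ideal of shape $e$ is also stable under every $F_r$.
\end{proof}

\section{Localisation at $c_w$}\label{SecLoc}

Fix $w\in W$. For $k\geq0$ and $\gamma\in Q$, let $C_{k,\gamma}\subseteq B$ be the space of all $c(\phi)$ with $\phi\in V_{k\rho}^*$ of index $w(k\rho-\gamma)$. It vanishes unless $\gamma\in Q^+$. We have $C_{k,0}=\C c_w^k$ and $C_{k,\gamma}C_{l,\gamma'}\subseteq C_{k+l,\gamma+\gamma'}$.

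Multiplication by $\phi_w$, on either side, is injective on $\bigoplus V_\varpi^*$. The dimension of $V_{k\rho}[w(k\rho-\gamma)]$ equals that of $V_{k\rho}[k\rho-\gamma]$, which is bounded independently of $k$. Therefore, for each $\gamma$,
\begin{equation}\label{EqStable}
c_wC_{k,\gamma}=C_{k+1,\gamma}=C_{k,\gamma}c_w\qquad\textrm{for all large }k.
\end{equation}

\begin{Lem}\label{LemOre}
The powers of $c_w$ form a left and right Ore set in $B$.
\end{Lem}

\begin{proof}
Let $b\neq0$ be homogeneous. Choose a homogeneous basis $b_1,\dots,b_n=b$ of $U^+\rhd b$, with weights $\beta_1,\dots,\beta_n$ of non-increasing height. Put $\gamma_j=w^{-1}(\beta_n-\beta_j)$. By \eqref{EqComm},
\begin{equation}\label{EqTriang}
c_wb_j\in\C^\times b_jc_w+\sum_{l<j}b_l\,C_{1,\gamma_l-\gamma_j}.
\end{equation}
Put $N_k=\sum_jb_jC_{k,\gamma_j}$. Then $b\in N_0$, and both $c_wN_k$ and $N_kc_w$ lie in $N_{k+1}$. For large $k$, equation \eqref{EqStable} gives $N_kc_w=N_{k+1}$. Together with \eqref{EqTriang} and induction on $j$, it also gives $c_wN_k=N_{k+1}$. Hence $bc_w^{k+1}\in c_wB$ and $c_w^{k+1}b\in Bc_w$ for large $k$. Iterating these inclusions gives the Ore conditions.
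\end{proof}

Write $B^w=B[c_w^{-1}]$. It is graded, and all $c_{w,\varpi}$ are invertible in it. Define an automorphism $\vartheta$ of $B^w$ by
\[
\vartheta(b)=q^{(\beta,\tau\rho+w\rho)}\,c_wbc_w^{-1}\qquad\textrm{for }b\textrm{ of weight }\beta.
\]
It fixes $c_w$, and it preserves every graded ideal of $B^w$.

Equation \eqref{EqComm} can be used to compute $\vartheta$ in two ways. Applying it to $\phi_w$ gives, for homogeneous $b\in B$,
\begin{equation}\label{EqTheta1}
\vartheta(b)\in b+\sum_{\delta\neq0}\sum_i\C\,(e_{\delta,i}\rhd b)\,c(\phi_wf_{\delta,i})\,c_w^{-1}.
\end{equation}
Applying it to $\phi\in V_\varpi^*$ of index $\mu$, with $b=c_w$, gives
\begin{equation}\label{EqTheta2}
\vartheta(c(\phi))\in q^{2(\rho,\varpi-w^{-1}\mu)}c(\phi)+\sum_{\delta\neq0}\sum_i\C\,(e_{\delta,i}\rhd c_w)\,c(\phi f_{\delta,i})\,c_w^{-1}.
\end{equation}
The exponent here is $(\tau\varpi-\mu,\tau\rho+w\rho)+(\tau\rho-w\rho,\tau\varpi+\mu)$. It is positive unless $\mu=w\varpi$.

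\begin{Prop}\label{PropContract}
The automorphism $\vartheta$ is locally finite, and its eigenvalues have the form $q^{2n}$ with $n\geq0$. On $\mfi_wB^w$ only $n>0$ occurs.
\end{Prop}

\begin{proof}
Call a $\vartheta$-stable subspace \emph{good} if $\vartheta$ is locally finite on it with eigenvalues in $q^{2\Z_{\geq0}}$. Sums and products of good subspaces are good.

Put $\mcS_\gamma=\bigcup_kC_{k,\gamma}c_w^{-k}$. By \eqref{EqStable} this space is finite dimensional and $\vartheta$-stable. Also $\mcS_0=\C1$ and $\mcS_\gamma\mcS_{\gamma'}\subseteq\mcS_{\gamma+\gamma'}$. We first show that $\mcS_\gamma$ is good, by induction on the height of $\gamma\in Q^+$.

Let $\gamma\neq0$, and let $\mcS'_\gamma$ be the sum of the spaces $\mcS_{\gamma_1}\mcS_{\gamma_2}$ with $\gamma_1+\gamma_2=\gamma$ and $\gamma_1,\gamma_2\neq0$. It is good by induction. Take $s=c(\phi)c_w^{-k}$ with $\phi\in V_{k\rho}^*$ of index $w(k\rho-\gamma)$. Equations \eqref{EqTheta1} and \eqref{EqTheta2} give respectively
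\[
\vartheta(s)-s\in\sum_{\delta\in Q^+\setminus\{0\}}\mcS_{\gamma+w^{-1}\delta}\,\mcS_{-w^{-1}\delta},\qquad
\vartheta(s)-q^{2(\rho,\gamma)}s\in\sum_{\delta\in Q^+\setminus\{0\}}\mcS_{w^{-1}\delta}\,\mcS_{\gamma-w^{-1}\delta}.
\]
The first sum lies in $\mcS'_\gamma$ if $-w\gamma\notin Q^+$, and the second does if $w\gamma\notin Q^+$. At least one of these conditions holds. So $\vartheta$ acts on $\mcS_\gamma/\mcS'_\gamma$ as $1$ or as $q^{2(\rho,\gamma)}$, and $\mcS_\gamma$ is good.

Now let $b\in B$ be homogeneous, and use the notation of Lemma \ref{LemOre}. By \eqref{EqTheta1} we have $\vartheta(b_j)\in b_j+\sum_{l<j}b_l\mcS_{\gamma_l-\gamma_j}$. Hence $\sum_jb_j\mcS_{\gamma_j}$ is $\vartheta$-stable, and it has a filtration whose factors are quotients of the $\mcS_{\gamma_j}$. It is therefore good, and it contains $b$. Since $\vartheta$ fixes $c_w$, all of $B^w$ is good.

Finally, fix $\varpi$ and an upward closed set $\Theta$ of weights of $V_\varpi$ with $w\varpi\notin\Theta$. Let $\mfl_\Theta$ be the left ideal of $B^w$ generated by the $c(\phi)$, where $\phi\in V_\varpi^*$ has index in $\Theta$. It is two-sided by \eqref{EqComm}. Let $\mu$ be minimal in $\Theta$. The quotient $\mfl_\Theta/\mfl_{\Theta\setminus\{\mu\}}$ is the sum of the images of the maps $b\mapsto b\,c(\phi)$, for $\phi$ of index $\mu$. By \eqref{EqTheta2}, each such map intertwines $q^{2n}\vartheta$ with $\vartheta$, where $n=(\rho,\varpi-w^{-1}\mu)>0$. By induction on $|\Theta|$, the eigenvalue $1$ does not occur on $\mfl_\Theta$. The ideal $\mfi_wB^w$ is a sum of ideals of this form.
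\end{proof}

\begin{Cor}\label{CorFixed}
Let $\mfa$ be a graded ideal of $B$ modulo which $c_w$ is regular.
\begin{enumerate}
\item If $c(\phi_wf_{\delta,i})\in\mfa$ for all $\delta\neq0$ and all $i$, then $\mfa$ has shape $w$.
\item Let $h\in B$ be homogeneous, with $e_{\delta,i}\rhd h\in\mfa$ for all $\delta\neq0$ and all $i$. If the image of $h$ lies in $(\mfa+\mfi_w)B^w$, then $h\in\mfa$.
\end{enumerate}
\end{Cor}

\begin{proof}
By Proposition \ref{PropContract}, the image of $\mfi_wB^w$ in $B^w/\mfa B^w$ contains no non-zero $\vartheta$-fixed vector. By \eqref{EqTheta1}, $\vartheta$ is trivial on $B^w/\mfa B^w$ in the first case, and it fixes the class of $h$ in the second. Since $B/\mfa$ embeds into $B^w/\mfa B^w$, both claims follow.
\end{proof}

\section{The action of the simple roots on shapes}\label{SecSimple}

For a graded ideal $\mfa$ and a node $r$, put
\[
\mfa^{(r)}=\{b\in B\mid E_r^n\rhd b\in\mfa\textrm{ for all }n\geq0\}.
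\]
This is the largest $E_r$-stable ideal contained in $\mfa$, and it is graded. We show that this operation shortens the shape without losing information.

\begin{Prop}\label{PropSlice}
Let $\mfa$ have shape $w$, and suppose that $w'=s_rw<w$.
\begin{enumerate}
\item The ideal $\mfa^{(r)}$ has shape $w'$.
\item Among the ideals of shape $w$, the ideal $\mfa$ is determined by $\mfa^{(r)}$.
\item The ideal $\mfa^{(r)}$ is prime, or completely prime, if and only if $\mfa$ is.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $E=E_r$ and $\mfa'=\mfa^{(r)}$. Since $w\rho-\alpha_r$ is not a weight of $V_\rho$, we have $E\rhd c_w=0$. It follows that $c_w$ is regular modulo $\mfa'$, and that $E$ extends to a locally nilpotent skew derivation of $B^w$ by
\[
E\rhd(bc_w^{-k})=(E\rhd b)c_w^{-k}.
\]
The largest $E$-stable ideal in $\mfa B^w$ is $\mfa'B^w$. Let $D$ be the kernel of $E$ on $B^w$, a graded subalgebra.

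We have $\phi_wF_rE_r\doteq\phi_w$. So by \eqref{EqE} there is a multiple $x$ of $c(\phi_wF_r)c_w^{-1}$ with $E\rhd x=1$. It has weight $-\alpha_r$ and lies in $\mfi_wB^w$. Since $q$ is not a root of unity, $E\rhd(dx^n)\doteq dx^{n-1}$ for homogeneous $d\in D$ and $n\geq1$. Induction on the order of nilpotency now gives
\[
B^w=\bigoplus_{n\geq0}Dx^n,\qquad\mfb=\bigoplus_{n\geq0}(\mfb\cap D)x^n
\]
for every $E$-stable graded ideal $\mfb$ of $B^w$. The ideals $\mfa B^w$ and $\mfa'B^w$ have the same intersection with $D$, and the first contains $x$. Hence
\[
\mfa B^w=\mfa'B^w+B^wx,
\]
which proves (2).

Put $\bar D=D/(D\cap\mfa B^w)\cong B^w/\mfa B^w$. For $d\in D$ of weight $\beta$, the element $dx-q^{(\alpha_r,\beta)}xd$ is killed by $E$ and lies in $\mfa B^w$. So it lies in $\mfa'B^w$. Therefore
\begin{equation}\label{EqSkew}
B^w/\mfa'B^w\cong\bar D[x;\sigma]
\end{equation}
is a skew polynomial ring, where the automorphism $\sigma$ acts by a scalar on each weight space. If $\bar D$ is prime, or a domain, then so is $\bar D[x;\sigma]$, by comparing leading coefficients. Conversely, $\bar D$ is a subring of $\bar D[x;\sigma]$, and each graded ideal $\mfb$ of $\bar D$ gives an ideal $\mfb[x;\sigma]$. This proves (3).

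It remains to prove (1). Under \eqref{EqSkew}, the coefficient of $x^j$ in a homogeneous element $b$ is a non-zero multiple of the class of $E^j\rhd b$ in $B^w/\mfa B^w$. Put $n=(w'\rho,\alpha_r^\vee)>0$. By \eqref{EqE}, the element $E^j\rhd c_{w'}$ lies in $\mfi_w$ for $j<n$, is a non-zero multiple of $c_w$ for $j=n$, and vanishes for $j>n$. So $c_{w'}\doteq c_wx^n$ in $\bar D[x;\sigma]$, and $c_{w'}$ is regular modulo $\mfa'$.

Now let $\delta\in Q^+$ be non-zero. If $\delta$ is a multiple of $\alpha_r$, then $\phi_{w'}f_{\delta,i}=0$. If it is not, then $w'\rho+\delta-j\alpha_r\not\preceq w\rho$ for every $j$, so every $E^j\rhd c(\phi_{w'}f_{\delta,i})$ lies in $\mfi_w$. In both cases $c(\phi_{w'}f_{\delta,i})\in\mfa'$. By Corollary \ref{CorFixed}(1), applied to $w'$, the ideal $\mfa'$ has shape $w'$.
\end{proof}

\begin{Theorem}\label{TheoUnique}
Let $\mfa$ be an ideal of shape $w$, with core $J$. Then $J$ has shape $e$, and
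\begin{equation}\label{EqCore}
J=\{b\in B\mid U^+\rhd b\subseteq\mfa\}.
\end{equation}
The ideal $\mfa$ is prime, or completely prime, if and only if $J$ is. It is the only ideal with shape $w$ and core $J$.
\end{Theorem}

\begin{proof}
We use induction on the length of $w$. If $w=e$, then $\mfa=J$ by Lemma \ref{LemInner}. Otherwise choose $r$ with $s_rw<w$. Every $U^+$-stable subspace of $\mfa$ lies in $\mfa^{(r)}$. So replacing $\mfa$ by $\mfa^{(r)}$ changes neither the core nor the right hand side of \eqref{EqCore}. All claims now follow from Proposition \ref{PropSlice} and the induction hypothesis.
\end{proof}

\section{Classification of graded prime ideals}\label{SecGraded}

For a graded prime $\mfp$ and $u\in W$, let $\mfp_u$ be the preimage in $B$ of $(\mfp+\mfi_u)B^u$. This ideal has shape $u$, since $B/\mfp_u$ embeds into a ring in which $c_u$ is invertible. We also put
\[
\mcW(\mfp)=\{u\in W\mid c_u\textrm{ is not nilpotent modulo }\mfp\}.
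\]

\begin{Lem}\label{LemSpecial}
Let $\mfp$ be a graded prime with core $J$, and let $u\in\mcW(\mfp)$. Then $\mfp_u$ has core $J$.
\end{Lem}

\begin{proof}
The core $J'$ of $\mfp_u$ contains $J$. Suppose that it is larger. Then there is a homogeneous $h\in J'\setminus J$ which is a highest weight vector modulo $J$. By Lemma \ref{LemOre}, the element $c_u$ is regular modulo $\mfp$. So Corollary \ref{CorFixed}(2) gives $h\in\mfp$, and then
\[
U^+\rhd h\subseteq\C h+J\subseteq\mfp.
\]
The ideal $\mfp$ has a shape by Proposition \ref{PropShape}, so \eqref{EqCore} applies to it. It gives $h\in J$, a contradiction.
\end{proof}

\begin{Theorem}\label{TheoBij}
The map $(J,w)\mapsto J_w$ is a bijection from the pairs consisting of an invariant prime $J$ and an element $w\in\mcW(J)$ onto the graded primes of $B$. Its inverse is given by core and shape.
\end{Theorem}

\begin{proof}
For such a pair, $J_w$ has shape $w$ and core $J$ by Lemma \ref{LemSpecial}. It is prime by Theorem \ref{TheoUnique}.

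Conversely, let $\mfp$ be a graded prime, with shape $w$ and core $J$. By Theorem \ref{TheoUnique}, $J$ is prime. Since $c_w$ is not nilpotent modulo $\mfp$, we have $w\in\mcW(J)$. Now $\mfp$ and $J_w$ have the same shape and core, so they are equal.
\end{proof}

If $\mfp$ is a graded prime with core $J$ and $u\in\mcW(\mfp)$, the same argument gives $\mfp_u=J_u$. Conversely, $c_u$ is not nilpotent modulo $J_u$. So for $u\in\mcW(J)$,
\begin{equation}\label{EqContain}
\mfp\subseteq J_u\qquad\textrm{if and only if}\qquad u\in\mcW(\mfp).
\end{equation}

\begin{Theorem}\label{TheoOrder}
Let $J,J'$ be invariant primes, and let $v\in\mcW(J)$ and $u\in\mcW(J')$. Then $J_v\subseteq J'_u$ if and only if $J\subseteq J'$ and $v\leq u$.
\end{Theorem}

\begin{proof}
First let $J=J'$. We use induction on the length of $u$. For $u=e$ we have $J_e=J$, and $J_v\subseteq J$ forces $J_v=J$, that is, $v=e$.

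Otherwise choose $r$ with $s_ru<u$, and let $\bar v$ be the smaller of $v$ and $s_rv$. By Lemma \ref{LemInner} and Proposition \ref{PropSlice},
\[
(J_v)^{(r)}=J_{\bar v},\qquad(J_u)^{(r)}=J_{s_ru}.
\]
The powers of $c_u$ are killed by $E_r$, so such a power lies in $J_v$ exactly when it lies in $J_{\bar v}$. By \eqref{EqContain}, the inclusion $J_v\subseteq J_u$ is therefore equivalent to $J_{\bar v}\subseteq J_u$. Since $J_{\bar v}$ is $E_r$-stable, this is equivalent to $J_{\bar v}\subseteq J_{s_ru}$. By induction the last inclusion means $\bar v\leq s_ru$. By the lifting property of the Bruhat order, this means $v\leq u$.

Now let $J$ and $J'$ be arbitrary. If $J_v\subseteq J'_u$, then taking cores gives $J\subseteq J'$. Also $u\in\mcW(J_v)$, so $J_v\subseteq J_u$ by \eqref{EqContain}, and $v\leq u$. Conversely, if $J\subseteq J'$ and $v\leq u$, then $u\in\mcW(J)$ and $J_v\subseteq J_u\subseteq J'_u$.
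\end{proof}

\section{The shapes over a given core}\label{SecTop}

To finish the proof of Theorem \ref{TheoMain} we must compute $\mcW(J)$. Fix an invariant prime $J$. It has shape $e$, so $e\in\mcW(J)$.

If $v\leq u$, then $\phi_{u,k\rho}\in\phi_{v,k\rho}U^+$, by the standard description of inclusions between Demazure modules. By \eqref{EqE} this gives $c_u^k\in U^+\rhd c_v^k$. Hence $\mcW(J)$ is closed downwards in the Bruhat order. Let $m$ be one of its maximal elements.

\begin{Lem}\label{LemNil}
Let $\mcC$ be the subalgebra of $B/J_m$ generated by $c(V_\rho^*)$. Let $\mfn$ be the ideal of $\mcC$ generated by the $c(\phi)$, where $\phi\in V_\rho^*$ has index different from $m\rho$. Then $\mfn$ is nilpotent.
\end{Lem}

\begin{proof}
Since $\mfi_m\subseteq J_m$, only indices $\mu\prec m\rho$ contribute. Choose a basis $\psi_1,\dots,\psi_n$ for the span of the functionals with such an index, with indices $\mu_1,\dots,\mu_n$ of non-decreasing height. Let $\mfn_j$ be the ideal of $\mcC$ generated by $c(\psi_1),\dots,c(\psi_j)$, with $\mfn_0=0$.

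For $\delta\neq0$, the class of $e_{\delta,i}\rhd c(\psi_j)$ lies in $\mfn_{j-1}$. So \eqref{EqComm}, with $b=c(\psi_j)$, shows that $c(\psi_j)$ is normal in $\mcC/\mfn_{j-1}$. Taking also $\phi=\psi_j$ gives
\[
\big(1-q^{(\mu_j,\mu_j)-(\rho,\rho)}\big)\,c(\psi_j)^2\in\mfn_{j-1}.
\]
Thus $c(\psi_j)^2\in\mfn_{j-1}$ unless $\mu_j=u\rho$ for some $u\neq m$. In that case $c(\psi_j)\doteq c_u$ is nilpotent modulo $J_m$. For otherwise \eqref{EqContain} and Theorem \ref{TheoOrder} would give $m<u$ with $u\in\mcW(J)$.

In both cases some power of $\mfn_j$ lies in $\mfn_{j-1}$. Hence $\mfn=\mfn_n$ is nilpotent.
\end{proof}

\begin{Theorem}\label{TheoTop}
Let $J$ be an invariant prime and $X=X(J)$. Then $c_w$ is not nilpotent modulo $J$ if and only if $w\leq w_Xw_0$. Moreover, $w_0w_X\alpha_r=\tau\alpha_r$ for all $r\in X$.
\end{Theorem}

\begin{proof}
Let $m$ be maximal in $\mcW(J)$, and put $Y=\{r\mid s_rm>m\}$. We show that $m=w_Yw_0$ and $Y=X$. This proves the first claim, because $X$ does not depend on $m$.

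Choose $M$ with $\mfn^M=0$. By \eqref{EqCore}, a non-zero highest weight vector of $B/J$ stays non-zero in $B/J_m$.

For each $k$ we have $c_m^k\notin J$. So $U^+\rhd c_m^k$ contains an element $h_k$ which is a non-zero highest weight vector modulo $J$. By \eqref{EqE}, $h_k=c(\psi)$ for some $\psi\in V_{k\rho}^*$, of index $km\rho-\delta_k$ say. By \eqref{EqProd}, $h_k$ is a sum of products of $k$ elements of $c(V_\rho^*)$ whose indices add up to $km\rho-\delta_k$. One of these products is non-zero modulo $J_m$, so fewer than $M$ of its factors have index different from $m\rho$. Hence the $\delta_k$ lie in a finite set. Thus $B/J$ has the highest weights
\[
k(\tau\rho-m\rho)+\delta_k,\qquad k\geq1,
\]
with $\delta_k$ bounded. In particular $\tau\rho-m\rho=\rho-m\rho$ is dominant.

If $r\notin Y$, then $(m\rho,\alpha_r^\vee)<0$. The highest weights just found are then unbounded at $r$, so $r\notin X$.

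If $r\in Y$, then $m^{-1}\alpha_r$ is a positive root, and dominance gives $(\rho,m^{-1}\alpha_r^\vee)\leq1$. So $m^{-1}\alpha_r$ is simple. It follows that $m^{-1}w_Y\alpha_r$ is negative for $r\in Y$.

For $s\notin Y$, the negative root $m^{-1}\alpha_s$ is not in the span of the simple roots $m^{-1}\alpha_r$ with $r\in Y$. It differs from $m^{-1}w_Y\alpha_s$ by an element of this span, so $m^{-1}w_Y\alpha_s$ is negative too. Therefore $m^{-1}w_Y=w_0$, that is, $m=w_Yw_0$.

It remains to show that $Y\subseteq X$. Let $r\in Y$ and $z=c(\phi_mE_r)$, so that $z^M\in J_m$. Iterating \eqref{EqInner} and using \eqref{EqNormal}, we get for homogeneous $b$
\[
(E_r^n\rhd b)c_m^n\in\sum_{j=0}^n\C\,z^jbz^{n-j}+\mfi_m.
\]
Hence $E_r^{2M}\rhd B\subseteq J_m$. By the representation theory of $U_q(\mathfrak{sl}_2)$, an element of weight $\nu$ with $n=(\nu,\alpha_r^\vee)\geq0$ lies in $E_r^n\rhd B$. So every weight $\nu$ of $B/J_m$ satisfies $(\nu,\alpha_r^\vee)<2M$. This applies to all highest weights of $B/J$, and so $r\in X$.

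The same bound applies to the weights $\tau\varpi-m\varpi$ of the elements $c_{m,\varpi}$. So $(\varpi,\tau\alpha_r^\vee-m^{-1}\alpha_r^\vee)<2M$ for all $\varpi\in P^+$. Both coroots are simple, so they are equal. This is the second claim.
\end{proof}

Theorems \ref{TheoUnique}, \ref{TheoBij}, \ref{TheoOrder} and \ref{TheoTop} together prove Theorem \ref{TheoMain}.

\section{Classification of primitive ideals}\label{SecPrim}

The grading of $B$ is a rational action of $T=\mathrm{Hom}(P,\C^\times)$. The \emph{stratum} of a graded prime $\mfp$ is the set of primes whose largest graded subideal is $\mfp$. These strata partition the prime spectrum. We use the following results of Goodearl and Letzter \cite{GL00}, in the form given in \cite[II.2.13, II.8.4 and II.8.14]{BG02}.
\begin{itemize}
\item Let $B_{\mfp}$ be the localisation of $B/\mfp$ at its regular homogeneous elements. Its centre is the group algebra, over a field, of the lattice $\Gamma_\mfp$ of weights of non-zero central elements. The stratum of $\mfp$ is homeomorphic to the spectrum of this centre.
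\item Suppose that $B$ satisfies the Nullstellensatz and has finitely many graded primes. Then $B$ satisfies the Dixmier--Moeglin equivalence. The primitive ideals are the maximal members of the strata, and $T$ acts transitively on those in each stratum.
\end{itemize}
The Nullstellensatz holds for noetherian $\C$-algebras of countable dimension \cite[Chapter II.7]{BG02}.

\begin{Theorem}\label{TheoPrim}
Let $B$ be a Hamiltonian algebra. The stratum of $J_w$ is homeomorphic to the spectrum of a Laurent polynomial ring, over a field, in $\dim\Ker(1+w\tau)$ variables.

If $B$ has countable dimension and finitely many invariant primes, then it satisfies the Dixmier--Moeglin equivalence. In that case the primitive ideals in the stratum of $J_w$ form one $T$-orbit, of dimension $\dim\Ker(1+w\tau)$.
\end{Theorem}

\begin{proof}
Put $\mfp=J_w$ and $L=\{\beta\in P\mid w\tau\beta=-\beta\}$. The elements $c_{w,\varpi}$ are invertible in $B_\mfp$, and \eqref{EqNormal} holds there as an equality. So the weight $\beta$ of a non-zero central element satisfies $(\beta,\tau\varpi+w\varpi)=0$ for all $\varpi$. This says that $\beta\in L$.

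Conversely, let $\beta\in L$ and write $\tau\beta=\varpi-\varpi'$ with $\varpi,\varpi'\in P^+$. By \eqref{EqNormal}, the element $c_{w,\varpi}c_{w,\varpi'}^{-1}$ is central, and it has weight $2\beta$. Thus $2L\subseteq\Gamma_\mfp\subseteq L$, which gives the first claim.

Under the extra hypotheses, Theorem \ref{TheoBij} shows that $B$ has finitely many graded primes, so the second result above applies. Primitive ideals are rational, so the base field of the Laurent polynomial ring is $\C$. Its maximal ideals then form a torus whose dimension is the rank of $L$.
\end{proof}

\subsection{The reflection equation algebra}

For a character $\Lambda$ of the Cartan part of $U$, let $L(\Lambda)$ be the simple module of highest weight $\Lambda$. For each fundamental weight $\varpi_r$, the algebra $A$ contains $K_{-2\varpi_r}$, $E_rK_{-2\varpi_r}$ and $F_rK_rK_{-2\varpi_r}$. So $L(\Lambda)$ stays simple over $A$, and $\Ann_AL(\Lambda)$ is an invariant prime.

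We need the following theorem on invariant ideals. It is due to Joseph and Letzter \cite{JL95}; see \cite[Chapter 6]{VY20} for numerical $q$. \emph{Every invariant ideal of $A$ which contains a maximal ideal $\mfm$ of the centre is the annihilator of a quotient of a Verma module.}

Verma modules have finite length. So an invariant prime containing $\mfm$ is the annihilator of a composition factor, and has the form $\Ann_AL(\Lambda)$. By the Harish-Chandra theorem there are only finitely many such ideals for each $\mfm$.

\begin{proof}[Proof of Theorem \ref{TheoREA}]
The algebra $A$ is noetherian of countable dimension. So its locally closed primes are primitive, and its primitive ideals are rational. A rational prime contains a maximal ideal $\mfm$ of the centre.

The centre consists of invariant elements, so $A/A\mfm$ is Hamiltonian by Example \ref{ExaREA}. It has finitely many invariant primes, namely the images of the ideals $\Ann_AL(\Lambda)$ that contain $\mfm$. Theorem \ref{TheoPrim} therefore applies to $A/A\mfm$. A rational prime of $A$ is thus locally closed in the closed set of primes containing $\mfm$, and hence locally closed. This proves the Dixmier--Moeglin equivalence. The classification follows from Theorems \ref{TheoMain} and \ref{TheoPrim}, applied to each $A/A\mfm$.
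\end{proof}

\begin{Exa}\normalfont
Let $G=SL(N,\C)$ and $J=\Ann_AL(\Lambda)$. By the last claim of Theorem \ref{TheoTop}, the flip of the Dynkin diagram preserves each connected component of $X(J)$. Hence $X(J)=\{l+1,\dots,N-l-1\}$ for some $0\leq l\leq N/2$. The shapes over $J$ are the permutations
\[
w\leq(1,N)(2,N-1)\cdots(l,N+1-l).
\]
The dimension of $\Ker(1+w)$ is the number of cycles of $w$ of even length. For an involution it is the number of transpositions, which is also the number of free phases in a self-adjoint shape matrix of \cite{DCMo24b}.

The module $A/J$ has finite multiplicities \cite{JL94}. So $l=0$ exactly when $L(\Lambda)$ is finite dimensional, and then $J$ is the only primitive ideal with core $J$.

Let $N=3$ and let $L(\Lambda)$ be infinite dimensional. Then $l=1$, and all six shapes occur. The primitive ideals with core $J$ are $J$ itself, one ideal for each of the two $3$-cycles, and a family parametrised by $\C^\times$ for each of the three transpositions.
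\end{Exa}

\subsection{Quantum symmetric spaces}\label{SecSym}

Give $U$ and $\mcO_q(G)$ their compact $*$-structures. Let $U_q(\mfk)\subseteq U$ be Letzter's coideal $*$-subalgebra for the Satake diagram $(X,\tau')$ \cite{Let99}. We take it to be a left coideal, with the parameters of \cite[Section 4]{DCMa20}. The associated quantum symmetric space is the $*$-subalgebra
\[
\mcO_q(K\backslash G)=\{f\in\mcO_q(G)\mid f(ku)=\varepsilon(k)f(u)\textrm{ for all }k\in U_q(\mfk),\ u\in U\}.
\]
It is a $U$-module algebra for $(u\rhd f)(u')=f(u'u)$. We use two known results.

First, there is a universal $K$-matrix \cite{BK19,Kol20}; see \cite{DCMa20} for the present conventions. After a rescaling on each simple module, it is a natural family of invertible maps $\mcK_V\in\End(V)$ with the following properties, where $\tau=-w_0\tau'$.
\begin{itemize}
\item[(K1)] $k\mcK=\mcK\tau(k)$ for all $k\in U_q(\mfk)$.
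\item[(K2)] $\mcK_{V\otimes V'}=\msR_{12}^{-1}\mcK_{V,1}\msR^\tau_{12}\mcK_{V',2}$.
\item[(K3)] The second leg of $\msR_{21}\mcK_1\msR_{12}^\tau$ lies in the weak closure of $U_q(\mfk)$.
\end{itemize}

Second, the highest weights of $\mcO_q(K\backslash G)$ are the classical spherical weights \cite{Let00}. These form a monoid, and a node $r$ lies in $X$ exactly when all of them vanish on $\alpha_r^\vee$. So $X(0)=X$.

\begin{Prop}\label{PropSym}
The algebra $B=\mcO_q(K\backslash G)$ is Hamiltonian, and it has no invariant ideals other than $0$ and $B$.
\end{Prop}

\begin{proof}
Let $h$ be the Haar state of $\mcO_q(G)$, which is faithful. The isotypic components of $\mcO_q(G)$ are finite dimensional, and they are orthogonal for the form $h(f^*g)$. So $\mcO_q(G)=B\oplus B^\perp$ as left $B$-modules. It follows that $\mfa\mcO_q(G)\cap B=\mfa$ for every right ideal $\mfa$ of $B$. As $\mcO_q(G)$ is noetherian \cite{BG02}, $B$ is right noetherian. Applying $*$ shows that it is left noetherian.

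If an invariant ideal contains $f\neq0$, then it contains the invariant component of $f^*f$. This is the non-zero scalar $h(f^*f)$, so the ideal is $B$.

Let $Y_V\in\End(V)\otimes\mcO_q(G)$ be the matrix of coefficients of $V$, and $Y_V^\tau$ that of $\pi_V\circ\tau$. Put
\[
Z_V=Y_V^{-1}(\mcK_V\otimes1)Y_V^\tau.
\]
As a function on $U$ this is $u\mapsto S(u_{(1)})\mcK\tau(u_{(2)})$, which gives (M1). By (K1) and the left coideal property, the entries of $Z_V$ and $Z_V^{-1}$ lie in $B$. Axiom (M2) follows from (K2) and the relations $\msR_{12}Y_1Y_2=Y_2Y_1\msR_{12}$.

The algebra $B$ is spanned by the entries of the row vectors $\mathbf b=\psi Y_{V'}$, where $\psi\in(V')^*$ satisfies $\psi k=\varepsilon(k)\psi$ for $k\in U_q(\mfk)$. For these entries, (M3) is the equation $Z_1\mathbf b_2=\mathbf b_2\msR_{21}Z_1\msR^\tau_{12}$. By (K3) we have $\psi_2\msR_{21}\mcK_1\msR^\tau_{12}=\mcK_1\psi_2$. Hence
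\[
\mathbf b_2\msR_{21}Z_1\msR_{12}^\tau
=Y_1^{-1}\,\psi_2\msR_{21}\mcK_1\msR_{12}^\tau\,Y_1^\tau Y_2
=Y_1^{-1}\mcK_1Y_1^\tau\,\psi_2Y_2
=Z_1\mathbf b_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoSym}]
The algebra $\mcO_q(K\backslash G)$ is a domain, because $\mcO_q(G)$ is. By Proposition \ref{PropSym} its only invariant prime is $0$, and we have seen that $X(0)=X$. The statements on graded primes now follow from Theorem \ref{TheoMain}, and those on primitive ideals from Theorem \ref{TheoPrim}.
\end{proof}

\begin{Rem}\normalfont
Proposition \ref{PropSym} applies to any left coideal $*$-subalgebra of $U$ with a $K$-matrix satisfying (K1)--(K3). In Sections \ref{SecMoment}--\ref{SecTop}, the assumption $0<q<1$ is used only through the fact that $q$ is not a root of unity.
\end{Rem}

\end{document}
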